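\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\up}{\underline p}
\newcommand{\uQ}{\underline Q}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The grove theorem]{A short proof of the grove theorem for several algebraic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\parbox{12cm}{\small
Carlini and Chipalkatti showed that the dimension of the family of linear
systems expressible by $s$ powers of linear forms can be found by counting
`groves'. We deduce their theorem from one identity and the chain rule.
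A grove appears in this proof as a polynomial with prescribed critical
points. This description also gives short proofs, by hand, of the exact
dimension in all four of their exceptional cases, including the one which
they settled by computer.}
\end{center}
\medskip

\section{Introduction}
Given $r$ forms of degree $d$ in $n+1$ variables, the simultaneous Waring
problem asks for linear forms $Q_1,\dots,Q_s$ and constants $p_{ij}$ with
\begin{equation}\label{eq.waring}
F_j=p_{1j}Q_1^d+\dots+p_{sj}Q_s^d,\qquad 1\le j\le r.
\end{equation}
One wants to know how large a family of forms is obtained in this way.

We keep the notation of Carlini and Chipalkatti \cite{CC}. Let $V$ be a
complex vector space with basis $x_0,\dots,x_n$, put $S_d=\Sym^dV$ and
$\P^n=\P V$, and assume $1\le r\le s\le\dim S_d$. In the Grassmannian
$G(r,S_d)$, let $\Sigma=\Sigma(n,d,r,s)$ be the constructible set of
subspaces which lie in the span of $s$ linearly independent $d$-th powers.
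Its dimension is at most the smaller of
\[
N_1=sn+r(s-r),\qquad N_2=r\Bigl(\binom{n+d}{d}-r\Bigr)=\dim G(r,S_d),
\]
and $\Sigma$ is called deficient if the inequality is strict.

For $r=1$ the deficient cases were classified by Alexander and Hirschowitz
\cite{AH}. For arbitrary $r$, the main theorem of \cite{CC} says that
$\Sigma$ has codimension $c$ exactly when $s$ general points of
$\P^{r-1}\times\P^n$ admit $\infty^{c-1}$ groves. It is applied there to
the four deficient cases
\begin{equation}\label{eq.four}
(n,d,r,s)=(2,3,2,5),\ (3,2,3,5),\ (3,2,5,6),\ (5,2,3,8).
\end{equation}
The first two are classical (see \cite{London,Toeplitz}), and the other
two were discovered in \cite{CC}.

The original proof of the theorem computes a tangent space, splits it
into two parts, and finds the annihilator of each by apolarity. The other
route known to us goes back to Terracini \cite{Terracini} and was made
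precise by Dionisi and Fontanari \cite{DF}. They compare two Jacobian
matrices and use Terracini's lemma to pass to a secant variety of
$\P^{r-1}\times\P^n$, and then translate its tangent hyperplanes into
linear systems. The comparison can be replaced by a fibration, as in
\cite{BBCC,BL}.

The proof below computes no tangent space or Jacobian matrix, and it uses
neither secant varieties nor the apolarity lemma. We apply a linear
functional to \eqref{eq.waring} \emph{before} differentiating. The result
is a sum of $s$ copies of one polynomial in separate variables, whose
critical points can be read off. The only theorem invoked is the Jacobian
criterion. The underlying principle is still Terracini's, and what we
offer is a more direct argument.

The saving is greatest in the cases \eqref{eq.four}. Their treatment in
\cite{CC} involves cross-ratios, an analysis of base loci, the Gale
transform and, for $(5,2,3,8)$, machine computations for both bounds on
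the codimension. Ottaviani \cite[\S4]{Ott} used a Pfaffian to show that
$(2k+1,2,3,3k+2)$ is deficient for every $k\ge1$. He remarked that the
codimension can be shown to be one by a tangent space computation like
that of Strassen \cite[Lemma 4.4]{Strassen}. Abo and Brambilla \cite{AB}
study $d=2$ by a double induction. Here the whole family is handled by a
$3\times3$ and a $2\times2$ determinant. None of the dimensions which we
find is new.

The main theorem is proved in \S\ref{sec.groves}. Two examples are worked
out in \S\ref{sec.examples}, and they are used in \S\ref{sec.exceptions},
which covers the cases \eqref{eq.four}.

\section{Groves and the dimension of $\Sigma$}\label{sec.groves}

\subsection{Groves as polynomials}
Fix points $\up=(p_1,\dots,p_s)$ in $\P^{r-1}$ and $\uQ=(Q_1,\dots,Q_s)$
in $\P^n$. The same letters will denote vectors representing them.

\begin{Definition}[\cite{CC}]
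Consider triples $(\Gamma,L,\gamma)$, where $\Gamma$ is a linear system of
degree $d$ hypersurfaces in $\P^n$ of some dimension $t\le r-1$, the
subspace $L\subseteq\P^{r-1}$ is the (possibly empty) centre of a linear
projection $\pi_L:\P^{r-1}\dashrightarrow\P^t$, and $\gamma:\P^t\to\Gamma$
is a projective isomorphism. Here $\P^t$ is the projectivised quotient of
$\C^r$ by the subspace underlying $L$. The triple is a \emph{grove} for
$(\up,\uQ)$ if, for each $i$,
\begin{enumerate}
\item[(a)] every member of $\Gamma$ contains $Q_i$;
\item[(b)] $\gamma(\pi_L(p_i))$ is singular at $Q_i$, unless $p_i\in L$.
\end{enumerate}
\end{Definition}

Let $H$ be the space of polynomials $u(p,Q)$ on $\C^r\times V$ which are
linear in $p$ and homogeneous of degree $d$ in $Q$, and put
\[
K=K(\up,\uQ)=\{u\in H:\ du=0\text{ at each of the points }(p_i,Q_i)\}.
\]
By homogeneity, $K$ is independent of the representing vectors.

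\subsection{A formula for $\dim\Sigma$}
We use the Jacobian criterion in the following form (see
\cite[III, \S10]{Hartshorne}): \emph{the differential of a polynomial map
between complex vector spaces has rank at most the dimension of the image,
with equality on a dense Zariski open set.}

\begin{Theorem}[Carlini--Chipalkatti]\label{thm.main}
The groves for $(\up,\uQ)$ are the points of the projective space $\P K$.
Moreover
\[
\codim(\Sigma,G(r,S_d))\le\dim K,
\]
with equality for general $(\up,\uQ)$. Thus $\Sigma$ has codimension $c$
if and only if general points admit exactly $\infty^{c-1}$ groves, and it
is dense if and only if they admit none.
\end{Theorem}

\begin{proof}
A nonzero $u\in H$ is a nonzero linear map $p\mapsto u(p,\cdot)$. To give
such a map up to a scalar is to give its image, its kernel and the induced
projective isomorphism, that is, a triple $(\Gamma,L,\gamma)$. Conditions
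(a) and (b) say that $\partial u/\partial p$ and $\partial u/\partial Q$
respectively vanish at $(p_i,Q_i)$. This proves the first assertion.

The right side of \eqref{eq.waring} is the map
\[
\mu:(\C^r\times V)^s\longrightarrow\C^r\otimes S_d=(S_d)^r,\qquad
\mu(\up,\uQ)=\sum_i p_i\otimes Q_i^d.
\]
It sends the dense open set where the $Q_i^d$ are independent and the
$p_i$ span $\C^r$ onto the set of all ordered bases of members of $\Sigma$.
The independent $r$-tuples form an open subset of $(S_d)^r$ which is a
$GL_r$-bundle over $G(r,S_d)$. Hence $\Sigma$ and the image of $\mu$ have
the same codimension.

To a linear functional $\lambda$ on $\C^r\otimes S_d$ attach the
polynomial $u(p,Q)=\lambda(p\otimes Q^d)$. This identifies the dual space
with $H$, since the coefficients of $u$ are the coordinates of $\lambda$
multiplied by multinomial coefficients. Now
\begin{equation}\label{eq.key}
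(\lambda\circ\mu)(\up,\uQ)=u(p_1,Q_1)+\dots+u(p_s,Q_s).
\end{equation}
The summands have no variables in common, so
$\lambda\circ d\mu=d(\lambda\circ\mu)$ vanishes at $(\up,\uQ)$ if and only
if $u\in K$. Therefore $\dim K$ is the codimension of the image of $d\mu$
at that point, and the Jacobian criterion finishes the proof.
\end{proof}

\begin{Remark}
The map $\mu$ and the passage to ordered bases are as in \cite{CC}.
Listing the $r$ coefficients of $u$ as a linear form in $p$ identifies $K$
with the space called $\ker\eta$ there. Thus Theorem~\ref{thm.main}
contains both the algebraic and the geometric form of their result
\cite[Theorems 2.1 and 2.6]{CC}. For $r=1$ it gives the criterion of
Ehrenborg and Rota \cite{ER}.
\end{Remark}

\section{Examples}\label{sec.examples}
The two propositions of this section are proved in \cite{CC} by other
means. We begin with two elementary observations.
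\begin{enumerate}
\item[(i)] If $f(Q)$ satisfies $f=0$ and $df\ne0$ at $Q_i$, then
$d(fv)=v\,df$ at $(p_i,Q_i)$. So $fv$ is critical there exactly when
$v(p_i,Q_i)=0$.
\item[(ii)] In an $m$-dimensional space of regular functions on an
irreducible variety, those vanishing at $s$ general points form a subspace
of dimension $\max\{0,m-s\}$. Indeed, as long as a nonzero function
remains, it does not vanish at the next general point.
\end{enumerate}

\begin{Proposition}\label{prop.binary}
If $n=1$ and the points are general, then
\[
\dim K=\max\{0,\ r(d+1-s)-s\}=\max\{0,N_2-N_1\}.
\]
Hence $\Sigma(1,d,r,s)$ is never deficient.
\end{Proposition}

\begin{proof}
Let $f$ be the binary form of degree $s$ with roots $Q_1,\dots,Q_s$.
Condition (a) says that $u=fv$, where $v$ has bidegree $(1,d-s)$. Such $v$
form a space of dimension $r(d+1-s)$. Now apply (i) and (ii).
\end{proof}

The cones and the twisted cubic in the next lemma also occur in \cite{CC}.

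\begin{Lemma}\label{lem.cones}
Let $Q_1,\dots,Q_6\in\P^3$ be points, no four of them coplanar. Up to a
scalar there is exactly one nonzero quadratic form $C_i$ which vanishes at
all six and is singular at $Q_i$. Any three of $C_1,\dots,C_6$ are
linearly independent, and all six span a space of dimension three.
\end{Lemma}

\begin{proof}
Project from $Q_i$. The other points become five points in a plane, no
three collinear. They lie on a unique conic, which is smooth, and $C_i$
must be the cone over it. A smooth conic contains no line, so $C_i$
vanishes on the line $Q_jQ_k$ if and only if $i\in\{j,k\}$. Restricting a
relation among $C_i,C_j,C_k$ to the sides of the triangle $Q_iQ_jQ_k$
shows that it is trivial.

Six points of $\P^3$ with no four coplanar lie on a twisted cubic, and the
quadratic forms vanishing on a twisted cubic form a space of dimension
three \cite[Lecture 1]{Harris}. Each $C_i$ lies in this space, because its
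restriction to the cubic is a binary sextic with at least seven zeros,
counted with multiplicity.
\end{proof}

Suppose that $(n,d,s)=(3,2,6)$, that the $Q_i$ are as in the lemma, and
that the $p_i$ span $\C^r$. Then $K$ consists of the linear maps
$p\mapsto u(p,\cdot)$ which send each $p_i$ to a multiple $c_iC_i$ of
$C_i$. Consequently
\begin{equation}\label{eq.cones}
K\simeq\Bigl\{c\in\C^6:\ \sum a_ic_iC_i=0
\text{ whenever }\sum a_ip_i=0\Bigr\}.
\end{equation}

The following case was claimed to be deficient by Darboux; see
\cite[\S3]{CC} for the history.

\begin{Proposition}
The set $\Sigma(3,2,4,6)$ is dense. $(N_1=26,\ N_2=24.)$
\end{Proposition}

\begin{proof}
Choose the $p_i$ spanning $\C^4$, with $p_1+p_2+p_3=p_4+p_5+p_6=0$. Since
any three $C_i$ are independent, \eqref{eq.cones} gives $K=0$. Now use the
inequality in Theorem~\ref{thm.main}.
\end{proof}

\section{Exceptional cases}\label{sec.exceptions}
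In each theorem below, $\dim\Sigma$ is one less than $\min\{N_1,N_2\}$.

\begin{Theorem}
The codimension of $\Sigma(2,3,2,5)$ is $1$. $(N_1=N_2=16.)$
\end{Theorem}

\begin{proof}
Five general points of the plane lie on a smooth conic, and all smooth
conics are projectively equivalent. So we may fix a smooth conic
$C=\{f=0\}$ and take the $(p_i,Q_i)$ general in $\P^1\times C$.

Let $u\in K$. Substituting a quadratic parametrisation of $C$ for $Q$
gives a polynomial of bidegree $(1,6)$ with five general critical points.
It is zero by Proposition~\ref{prop.binary} with $(d,r,s)=(6,2,5)$. Hence
$u=fv$ with $v$ bilinear. By (i), $K$ is isomorphic to the space of
bilinear forms vanishing at the five points. Since $C$ spans the plane,
bilinear forms restrict injectively to $\P^1\times C$, and (ii) gives
$\dim K=6-5=1$.
\end{proof}

The grove $fv$, a fixed conic plus a pencil of lines, is the one found in
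\cite{CC,DF}.

\begin{Theorem}
The codimension of $\Sigma(3,2,5,6)$ is $3$. $(N_1=23,\ N_2=25.)$
\end{Theorem}

\begin{proof}
Six general vectors in $\C^5$ can be scaled so that their only relation is
$\sum p_i=0$. By \eqref{eq.cones}, $K$ is the space of relations among
$C_1,\dots,C_6$. By Lemma~\ref{lem.cones} it has dimension $6-3=3$.
\end{proof}

The remaining cases of \eqref{eq.four} are $k=1$ and $k=2$ in the next
theorem.

\begin{Theorem}\label{thm.nets}
For every $k\ge1$, the codimension of $\Sigma(2k+1,2,3,3k+2)$ is $1$.
$(N_1-N_2=k-1.)$
\end{Theorem}

\begin{proof}
Part I (existence of a grove). Take general points, and consider the
linear maps $A:V\to\C^3$ such that $AQ_i\in\C p_i$ for all $i$. These are
$2(3k+2)$ linear conditions on $3(2k+2)$ unknowns, so there are two
independent solutions $A,B$. Put
\[
u(p,Q)=\det\,[\,p,\ AQ,\ BQ\,].
\]
At $(p_i,Q_i)$ the matrix has rank one. All its cofactors vanish there,
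and so $u\in K$.

It remains to see that $u\ne0$. A solution of rank one would have at most
one $p_i$ in its image. It would therefore annihilate $3k+1\ge\dim V$ of
the general vectors $Q_i$, which is impossible. Thus the kernels of the
maps $aA+bB$, for $[a,b]\in\P^1$, have codimension at least two, and their
union has codimension at least one. For $Q$ outside this union, $AQ$ and
$BQ$ are independent. Hence $u\neq0$ and $\codim\Sigma\ge1$.

\smallskip
Part II (uniqueness of the grove). By Theorem~\ref{thm.main}, it is enough
to find one configuration with $\dim K\le1$. Renumbering, we take the
$3k+2$ points
\[
(p_i,\ x_i)\quad(0\le i\le 2k+1),\qquad
(q_a,\ x_0+x_1+x_{2a}+x_{2a+1})\quad(1\le a\le k),
\]
where the $p_i$ and $q_a$ are general in $\P^2$. Thus a linear form
vanishing at three of the points $p_i,q_a$ is zero, and so is a quadratic
form vanishing at six.

Let $u\in K$. For $Q=\sum z_ix_i$ write
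$u=\sum_{i\le j}\ell_{ij}(p)z_iz_j$, with linear forms
$\ell_{ij}=\ell_{ji}$. The conditions at the first group of points are
\[
\ell_{ii}=0,\qquad \ell_{ij}(p_i)=\ell_{ij}(p_j)=0.
\]
With $I_a=\{0,1,2a,2a+1\}$, the conditions at the second group are
\begin{equation}\label{eq.second}
\sum_{i,j\in I_a,\ i<j}\ell_{ij}=0,\qquad
\sum_{j\in I_a}\ell_{hj}(q_a)=0\quad(0\le h\le 2k+1).
\end{equation}
The form $\ell_{01}$ vanishes at $p_0$ and $p_1$, so it lies in a space of
dimension one. It therefore suffices to assume $\ell_{01}=0$ and to deduce
that $u=0$.

First fix $a$, and put $i=2a$, $j=2a+1$ and
\[
f=\ell_{0i}+\ell_{0j},\qquad g=\ell_{1i}+\ell_{1j}.
\]
By \eqref{eq.second} we have $f+g+\ell_{ij}=0$ and $f(q_a)=g(q_a)=0$.
So $\ell_{ij}$ vanishes at $p_i,p_j,q_a$, and is zero. Next $f=-g$
vanishes at $p_0,p_1,q_a$, and is zero. Then $\ell_{0i}=-\ell_{0j}$
vanishes at $p_0,p_i,p_j$, and is zero; likewise $\ell_{1i}=\ell_{1j}=0$.
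If $k=1$, there are no other coefficients.

The remaining coefficients fall into the matrices
\[
M=\begin{bmatrix}
\ell_{2a,\,2b}&\ell_{2a,\,2b+1}\\
\ell_{2a+1,\,2b}&\ell_{2a+1,\,2b+1}
\end{bmatrix},\qquad 1\le a<b\le k.
\]
By \eqref{eq.second} and the previous paragraph, each row of $M(q_b)$ and
each column of $M(q_a)$ sums to zero. At each of
$p_{2a},p_{2a+1},p_{2b},p_{2b+1}$, a whole row or column of $M$ vanishes.
Hence the quadratic form $\det M$ vanishes at six of our points, and is
zero. If all four entries were nonzero they would define four distinct
lines, and $\det M=0$ would contradict unique factorisation. So some entry
is zero. The other entry in its row then vanishes at the third point
$q_b$, and is zero. The two entries in the other row now vanish at $q_a$,
and are zero as well. Thus $u=0$.
\end{proof}

\begin{Remark}
For $k=2$ the determinant in Part I is the grove of \cite{CC}, namely the
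net of quadrics through a Segre threefold. Solving linear equations for
$A$ and $B$ replaces their Segre--Gale transform and the accompanying
machine computation. The maps $A,B$ are null vectors of the skew matrix
whose Pfaffian is used in \cite{Ott,Toeplitz}. The idea of specialising to
coordinate points and short sums of them comes from Strassen
\cite{Strassen}; see also \cite[\S4]{Ott}.
\end{Remark}

\section{Questions}
1. Part II of Theorem~\ref{thm.nets} relies on a special configuration.
Is there an equally short argument which recovers the pencil spanned by
$A,B$ directly from a grove for general points?

2. For $d=2$, $s\ge n+1$ and any $r$, the coordinate points reduce a grove
to a collection of linear forms $\ell_{ij}$ on $\C^r$ vanishing at $p_i$
and $p_j$. Can this be used, for $r\ge4$, to shorten the inductions in
\cite{AB}?

\end{document}
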